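\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\newenvironment{tabel}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newenvironment{tabeleq}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\supp}{supp}

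\begin{document}

\begin{center}
{\Large\bf Elliptic systems with an invariant convex set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the semigroup associated with a second-order elliptic system preserves the functions with values in a given closed convex set $K$. The set is arbitrary, apart from containing the origin. The coefficients are bounded, measurable and operator-valued, and lower-order terms are allowed. The answer is a single quadratic inequality. For a proper cone it says that the operator is a covariant Schr\"odinger operator whose structure group is the automorphism group of the cone. If a finite system has an invariant convex body without lines, then its principal part decouples and its weak solutions are H\"older continuous. For finite systems of pure second order we also characterise the stationary maximum principle, and we show that under Neumann conditions invariance at two incommensurable times implies invariance at all times.
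\end{abstract}

\section{Introduction}

A maximum principle for a parabolic system asserts that a solution which starts in a closed convex set $K$ remains in $K$. For an orthant this is positivity and for a ball it is $L_\infty$-contractivity. Arendt, ter Elst and Sauter \cite{AES} recently proved that a purely second-order system with measurable coefficients can generate a positive semigroup only if it is decoupled. In this paper we solve the invariance problem for general $K$, with all lower-order terms and with no regularity of $K$ or of the coefficients. A new effect appears in this generality. The curvature of $K$ permits a coupling of first order, at a price which the term of order zero has to pay.

We use the following setting. Let $H$ be a separable real Hilbert space. Complex systems are included by forgetting the complex structure. Let $\Omega\subset O\subset\R^d$ be open and let $V$ be the closure in $H^1(\Omega,H)$ of the restrictions of the functions in $C_c^\infty(O,H)$. The choice $O=\Omega$ gives Dirichlet conditions. The choice $O=\R^d$ gives Neumann conditions, with $V=H^1(\Omega,H)$ if for example $\Omega$ is a bounded Lipschitz domain. Other choices give mixed conditions. Let $C_{kl},B_k,D_k,E\colon\Omega\to\cL(H)$ be bounded and measurable for the weak operator topology. Suppose there is a $\mu>0$ such that
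\[
\sum_{k,l=1}^d (C_{kl}(x)\xi_l,\xi_k)\ge\mu\sum_{k=1}^d|\xi_k|^2
\]
for all $x\in\Omega$ and $\xi\in H^d$. Define
\[
\ga(u,v)=\int_\Omega\Big(\sum_{k,l}(C_{kl}\partial_lu,\partial_kv)+\sum_k(B_k\partial_ku,v)+\sum_k(D_ku,\partial_kv)+(Eu,v)\Big).
\]
Let $A$ be the operator in $L_2(\Omega,H)$ associated with $\ga$ on $V$ and let $S$ be the semigroup generated by $-A$. Let $K\subset H$ be closed and convex with $0\in K$. We call $K$ {\bf invariant} if each $S_t$ maps $K$-valued functions to $K$-valued functions.

The form does not determine its coefficients, see \cite{AES} Section~3. What matters are the following operator-valued distributions. For $\varphi\in C_c^\infty(O)$ put
\begin{align*}
c_{kl}(\varphi)&=\int_\Omega\tfrac12(C_{kl}+C_{lk})\,\varphi,\\
b_l(\varphi)&=\int_\Omega\Big((B_l-D_l)\,\varphi+\sum_k\tfrac12(C_{kl}-C_{lk})\,\partial_k\varphi\Big),\\
e(\varphi)&=\int_\Omega\Big(E\,\varphi+\sum_kD_k\,\partial_k\varphi\Big).
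\end{align*}
Formally $A=-\sum\partial_kc_{kl}\partial_l+\sum b_l\partial_l+e$.

For $p\in K$ let $N(p)=\{\nu\in H:(q-p,\nu)\le0\text{ for all }q\in K\}$ be the normal cone. Let $P\colon H\to K$ be the nearest point projection and let $\cD$ be the set of points at which $P$ is G\^ateaux differentiable. This set is dense in $H$. For $y\in\cD$ we always write
\[
p=Py,\qquad \nu=y-Py,\qquad \cT_y=\{(P'(y)\xi,\ \xi-P'(y)\xi):\xi\in H\}.
\]
So $\cT_y$ is the tangent space at $(p,\nu)$ of the normal bundle of $K$. Our main result is as follows.

\begin{thm}\label{tmain}
The following are equivalent.
\begin{tabeleq}
\item The set $K$ is invariant.
\item For all $0\le\varphi\in C_c^\infty(O)$, $y\in\cD$ and $(\eta_1,\zeta_1),\ldots,(\eta_d,\zeta_d)\in\cT_y$ one has
\begin{equation}\label{emain}
\sum_{k,l}(c_{kl}(\varphi)\eta_l,\zeta_k)+\sum_k(b_k(\varphi)\eta_k,\nu)+(e(\varphi)p,\nu)\ge0 .
\end{equation}
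\end{tabeleq}
\end{thm}

Thus three distributions have to take their values in one explicit convex cone. If they are functions, then this is an algebraic condition at almost every point, see Remark~\ref{rpoint}. Distributions cannot be avoided. Already for $H=\R$ and $K=(-\infty,1]$ the condition is $E-\sum\partial_kD_k\ge0$.

To see what \eqref{emain} means, suppose that $K\subset\R^m$ is a body with $C^2$ boundary. Let $\omega$ be the outer unit normal and $\kappa$ the Weingarten map at $p\in\partial K$. Then \eqref{emain} says that $\omega$ is an eigenvector of each $c_{kl}^*$ and that
\[
\sum_{k,l}(c_{kl}\eta_l,\kappa\eta_k)+\sum_k(b_k\eta_k,\omega)+(ep,\omega)\ge0
\]
for all tangent vectors $\eta_1,\ldots,\eta_d$ at $p$.

Theorem~\ref{tmain} leads to a description of the systems which have an invariant set. Put
\[
Z_+=\{T\in\cL(H):T^*N(p)\subset N(p)\text{ for all }p\in K\}.
\]
We call $Z=Z_+-Z_+$ the {\bf centre} of $K$. We call $K$ {\bf proper} if it contains no line and its span is dense in $H$. Then $Z$ is a commutative algebra. For $K=L_2(Y)_+$ it consists of the multiplication operators, and for a ball it consists of the multiples of the identity. If $K$ is a cone, let $\gog$ be the set of all $T\in\cL(H)$ such that $\exp(tT)K=K$ for all $t\in\R$.

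\begin{thm}\label{tcone}
Let $K$ be a proper cone. Then the following are equivalent.
\begin{tabeleq}
\item The cone $K$ is invariant.
\item Let $0\le\varphi\in C_c^\infty(O)$ with $\int_\Omega\varphi>0$ and write $c_{kl}=c_{kl}(\varphi)$, $b_k=b_k(\varphi)$ and $e=e(\varphi)$. Then $c_{kl}\in Z$ and $b_k\in\gog$ for all $k,l$, and $\exp(-tW)K\subset K$ for all $t>0$, where
\[
W=e+\tfrac14\sum_{k,l}(c^{-1})_{kl}\,b_kb_l .
\]
\end{tabeleq}
\end{thm}

The inverse of the matrix $c=(c_{kl})$ exists by Lemma~\ref{lproper}. For constant coefficients Condition~(ii) means that
\[
A=-\sum_{k,l}c_{kl}(\partial_k-\Gamma_k)(\partial_l-\Gamma_l)+W
\]
with a central metric $c$, a connection $\Gamma_k\in\gog$ and a potential $W$ whose flow preserves~$K$. For an orthant $\gog=Z$ consists of the diagonal matrices, which explains the decoupling in \cite{AES}. For the positive semidefinite matrices $\gog$ consists of the maps $X\mapsto LX+XL^*$, and true first-order coupling occurs.

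Now let $H=\R^m$ and let $K$ be proper. Then $Z$ is spanned by complementary projections $\Pi_1,\ldots,\Pi_r$ and $K=\Pi_1K+\ldots+\Pi_rK$. Fix unit vectors $q_j\in\Pi_jH$. The real matrices $a^{(j)}_{kl}=(C_{kl}q_j,q_j)$ are elliptic. Define the {\bf decoupled form} by
\[
\ga_0(u,v)=\sum_{j=1}^r\sum_{k,l}\int_\Omega a^{(j)}_{kl}\,(\Pi_j\partial_lu,\partial_kv).
\]
In a suitable basis it describes $m$ independent scalar equations.

\begin{thm}\label{tdec}
Let $H=\R^m$ and let $K$ be proper.
\begin{tabel}
\item Suppose $B_k=D_k=E=0$. Then $K$ is invariant if and only if $\ga=\ga_0$ on $V$.
\item Suppose $K$ is invariant. Then there are $\beta_l\in L_{2,\loc}(O,\cL(\R^m))$ such that
\[
\sum_{k,l}\int_\Omega(C_{kl}\partial_lu,\partial_kv)=\ga_0(u,v)+\sum_l\int_O(\beta_l\partial_lu,v)
\]
for all $u,v\in C_c^\infty(O,\R^m)$. Moreover, if $u\in H^1_\loc(\Omega,\R^m)$, $f\in L_\infty(\Omega,\R^m)$ and $\ga(u,v)=\int_\Omega(f,v)$ for all $v\in C_c^\infty(\Omega,\R^m)$, then $u$ is locally H\"older continuous.
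\end{tabel}
\end{thm}

So discontinuous solutions as in De Giorgi's example \cite{DG} cannot occur in a system with a proper invariant set, even if that set is unbounded.

The stationary problem has a different answer, since one may multiply the equation by a matrix. We say that the {\bf $K$-maximum principle} holds if for every open ball $U$ with $\overline U\subset\Omega$ and every $K$-valued $g\in H^1(U,\R^m)$, the function $u\in g+H^1_0(U,\R^m)$ with $\ga(u,v)=0$ for all $v\in H^1_0(U,\R^m)$ is $K$-valued.

\begin{thm}\label{tstat}
Let $H=\R^m$, let $K$ be proper and suppose $B_k=D_k=E=0$. Then the following are equivalent.
\begin{tabeleq}
\item The $K$-maximum principle holds.
\item There is a continuous $M\in H^1_\loc(\Omega,\cL(\R^m))$ such that $\ga(u,v)=\ga_0(u,M^*v)$ for all $u,v\in C_c^\infty(\Omega,\R^m)$.
\end{tabeleq}
\end{thm}

Under Neumann conditions the hypothesis of invariance can be weakened drastically.

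\begin{thm}\label{ttimes}
Let $H=\R^m$, let $K$ be proper and suppose $B_k=D_k=E=0$. Let $\Omega$ be any open set of finite measure and take $V=H^1(\Omega,\R^m)$. Suppose that $S_{t_1}$ and $S_{t_2}$ preserve the $K$-valued functions for two times with $t_1/t_2$ irrational. Then $\ga=\ga_0$ on $V$ and $K$ is invariant.
\end{thm}

In particular, such a system is decoupled as soon as it is uniformly eventually positive, a notion studied in \cite{DGK}. One time is not enough.

\begin{exam}
Let $\Omega=(0,\pi)$ and $H=\mathbb C=\R^2$. Let $K$ be the first quadrant and let $C_{11}$ be multiplication by $1+i$. Then $S_t$ multiplies the $k$-th cosine coefficient by $\exp(-(1+i)k^2t)$. Hence $S_{2\pi}$ belongs to the Neumann heat semigroup and preserves the $K$-valued functions. But $\ga\ne\ga_0$.
\end{exam}

In Section~\ref{Sprel} we study the centre. Theorem~\ref{tmain} is proved in Section~\ref{Scrit}. The starting point is the integral criterion of Ouhabaz. Oscillation along well-chosen curves in the normal bundle shows that the principal coefficients are central. This makes a flux term vanish, and as a result the integral inequality localises. We prove Theorem~\ref{tcone} in Section~\ref{Scone}, Theorem~\ref{tdec} in Section~\ref{Sdec} and the last two theorems in Section~\ref{Sconst}.

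Invariant sets for systems go back to Weinberger \cite{Wei} and Chueh--Conley--Smoller \cite{CCS}. The closest earlier results are due to Kresin and Maz'ya and concern coefficients with some smoothness. They characterised the maximum modulus principle, see \cite{KM1}, and the invariant convex bodies of finite parabolic systems without a term of order zero \cite{KM2}. The eigenvector condition above is taken from this work. For the stationary problem they obtained sufficient conditions, and necessary ones for certain bodies and constant coefficients on a half-space \cite{KM3}. For positivity with regular coefficients see Otsuka \cite{Ots}. For measurable coefficients we know of two sets for which necessary and sufficient conditions were available: the disc for complex scalar equations \cite{ABBO} and the positive cone \cite{AES}, \cite{Ouh}. For the cone of positive matrices, Theorem~\ref{tcone} is the counterpart for positive maps of the trade-off between diffusion and decoherence known for completely positive classical-quantum dynamics \cite{OSSW}. The situation for $L_p$-contractivity with $p<\infty$ is quite different, since in the presence of lower-order terms there is in general no algebraic criterion \cite{CM}.

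\section{Preliminaries}\label{Sprel}

We first recall the invariance criterion of Ouhabaz, \cite{Ouh} Theorem~2.2. We include the proof since our forms need not be accretive.

\begin{lemma}\label{louh}
Let $V$ be a Hilbert space, densely embedded in a real Hilbert space $\cH$. Let $\ga$ be a continuous bilinear form on $V$ with $\ga(u,u)+\omega\|u\|_\cH^2\ge\alpha\|u\|_V^2$ for some $\alpha,\omega>0$, and let $S$ be the associated semigroup. Let $\cK\subset\cH$ be non-empty, closed and convex, with nearest point projection $\cP$.
\begin{tabel}
\item If $S$ leaves $\cK$ invariant, $u\in V\cap\cK$ and $v\in V$ is normal to $\cK$ at $u$, then $\ga(u,v)\ge0$.
\item If $\cP V\subset V$ and $\ga(\cP u,u-\cP u)\ge0$ for all $u\in V$, then $S$ leaves $\cK$ invariant.
\end{tabel}
\end{lemma}
\begin{proof}
By the Laplace transform and Euler's formula, $S$ leaves $\cK$ invariant if and only if $(I+\tau A)^{-1}$ does for all $\tau\in(0,1/\omega)$.

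`(a)'. Put $u_\tau=(I+\tau A)^{-1}u$. Then $\ga(u_\tau,v)=\tau^{-1}(u-u_\tau,v)\ge0$. Moreover,
\[
\ga(u_\tau-u,u_\tau-u)+\tau^{-1}\|u_\tau-u\|_\cH^2=-\ga(u,u_\tau-u).
\]
So $u_\tau$ is bounded in $V$ and converges weakly in $V$ to $u$ as $\tau\downarrow0$.

`(b)'. Let $f\in\cK$, $u=(I+\tau A)^{-1}f$ and $v=u-\cP u$. Then
\[
0=\|v\|_\cH^2+(\cP u-f,v)+\tau\,\ga(v,v)+\tau\,\ga(\cP u,v)\ge(1-\tau\omega)\|v\|_\cH^2 .
\]
Hence $u\in\cK$.
\end{proof}

Write $\cN=\{(p,\nu):p\in K,\ \nu\in N(p)\}$. Then $(p,\nu)\in\cN$ if and only if $P(p+\nu)=p$. The set $\cN$ is monotone, that is $(p-q,\nu-\nu')\ge0$ if $(p,\nu),(q,\nu')\in\cN$. Both $P$ and $I-P$ are $1$-Lipschitz.

By a theorem of Phelps \cite{Phe}, a Lipschitz map between separable Hilbert spaces is G\^ateaux differentiable outside a Borel set which is null for every non-degenerate Gaussian measure. This applies to $P$. Since $P$ is Lipschitz, the chain rule holds along differentiable curves at the points of $\cD$. Hence $\cT_y$ is precisely the set of velocities at $(p,\nu)$ of curves in $\cN$.

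We call $T\in\cL(H)$ {\bf coercive} if $(T\xi,\xi)\ge\delta|\xi|^2$ for some $\delta>0$ and all $\xi$. In that case $\|I-\tau T\|<1$ for small $\tau>0$. Clearly $Z_+$ is a convex cone which contains $I$ and is closed under products and under weak operator limits. The centre is modelled on the centre of an ordered space \cite{Wil} and on the centraliser of a Banach space \cite{AE}.

\begin{lemma}\label{lcentre}
\mbox{}
\begin{tabel}
\item If $T\in Z$ and $\lambda\ge\|T\|$, then $\lambda I-T\in Z_+$. Consequently the algebra $Z$ is closed under bounded weak operator limits, and its coercive elements belong to $Z_+$.
\item If $T_1,\ldots,T_r\in Z_+$ have sum $I$ and $p_1,\ldots,p_r\in K$, then $\sum T_jp_j\in K$. If $T\in\cL(H)$ and $p+T(q-p)\in K$ for all $p,q\in K$, then $T\in Z_+$.
\item Let $(w,n)$ be a curve in $\cN$. At a point of differentiability, $(Tw',n)=0$ for all $T\in Z$ and $(Tw',n')\ge0$ for all $T\in Z_+$.
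\end{tabel}
\end{lemma}
\begin{proof}
`(a)'. We first show that $R^{-1}\in Z_+$ if $R\in Z_+$ is coercive. Let $\nu\in N(p)$. Put $\xi=(R^*)^{-1}\nu$, $q=P(p+\xi)$ and $\nu'=p+\xi-q$. Then $R^*\nu'\in N(q)$, so
\[
0\le(p-q,\nu-R^*\nu')=-(p-q,R^*(p-q)).
\]
Hence $q=p$ and $\xi=\nu'\in N(p)$, as claimed.

Let $T\in Z_+$ and $\lambda>\|T\|$. Then $(\lambda I-T)^{-1}$ is coercive and belongs to $Z_+$ by the Neumann series. So $\lambda I-T\in Z_+$. Next let $T=T_1-T_2$ with $T_1,T_2\in Z_+$, and let $\lambda>\|T\|$. Choose $\lambda'>\|T_2\|$. Then $T+\lambda'I\in Z_+$ and $\|T+\lambda'I\|<\lambda+\lambda'$, so again $\lambda I-T\in Z_+$. The case $\lambda=\|T\|$ follows by closedness. If $T\in Z$ is coercive, apply this to $I-\tau T$ with $\lambda=1$.

`(b)'. Put $y=\sum T_jp_j$ and $\nu=y-Py$. Then $|\nu|^2=\sum(p_j-Py,T_j^*\nu)\le0$. For the second assertion note that $(q-p,T^*\nu)=(T(q-p),\nu)\le0$ if $\nu\in N(p)$.

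`(c)'. Let $T\in Z_+$. Then $(w,T^*n)$ is also a curve in $\cN$. Hence $s\mapsto(w(s),T^*n(s_0))$ has a maximum at $s_0$, which gives the identity. The inequality follows from monotonicity.
\end{proof}

The first part of the next lemma is an instance of Kadison's representation theorem \cite{Kad}.

\begin{lemma}\label{lproper}
Suppose $K$ is proper.
\begin{tabel}
\item There are a compact Hausdorff space $X$ and an algebra and order isomorphism $T\mapsto\widehat T$ from $Z$ onto a dense subalgebra of $C(X,\R)$, with $\|\widehat T\|_\infty\le\|T\|$. In particular $Z$ is commutative. If $\dim H<\infty$, then $Z$ is spanned by projections $\Pi_1,\ldots,\Pi_r\in Z_+$ with sum $I$ and $\Pi_i\Pi_j=0$ for $i\ne j$. Moreover, $K=\sum\Pi_jK$ and $\Pi_jK=K\cap\Pi_jH$.
\item Let $c_{kl}=c_{lk}\in Z$ and suppose that $\sum\theta_k\theta_lc_{kl}$ is coercive for all $\theta\in\R^d\setminus\{0\}$. Then $c$ is invertible as a matrix over $Z$. Moreover, $\sum_{k,l}(c_{kl}\eta_l,\zeta_k)\ge0$ for all $y\in\cD$ and $(\eta_1,\zeta_1),\ldots,(\eta_d,\zeta_d)\in\cT_y$.
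\end{tabel}
\end{lemma}
\begin{proof}
`(a)'. Suppose $\pm T\in Z_+$. For every normal vector $\nu$ the vector $T^*\nu$ is orthogonal to $K$, so it vanishes. Hence each $y$ in the range of $T$ is orthogonal to all normal vectors, and $|y-Py|^2=-(Py,y-Py)\le0$. So the range of $T$ lies in $K$, and $T=0$. Thus $Z_+$ defines an order on $Z$.

Call a linear functional $\chi$ on $Z$ a state if it is positive and $\chi(I)=1$. States have norm one by Lemma~\ref{lcentre}(a). By the theorems of Hahn--Banach and Krein--Milman, $T\in Z_+$ if and only if $\chi(T)\ge0$ for all extreme states $\chi$. Let $\chi$ be extreme and let $R,I-R\in Z_+$. Then $\chi$ is the sum of the positive functionals $\chi(R\,\cdot)$ and $\chi((I-R)\,\cdot)$. Therefore $\chi(RT)=\chi(R)\chi(T)$ for all $T\in Z$, and $\chi$ is multiplicative. Let $X$ be the set of multiplicative states and put $\widehat T(\chi)=\chi(T)$. Density follows from the Stone--Weierstrass theorem. If $\dim H<\infty$, then $X$ is finite and the $\Pi_j$ correspond to its points. The assertions on $K$ follow from Lemma~\ref{lcentre}(b).

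`(b)'. Let $\chi$ be a character of the complexification of the commutative Banach algebra $Z$. If $T\in Z$ is coercive, then $|1-\tau\chi(T)|<1$ for small $\tau>0$, so ${\rm Re}\,\chi(T)>0$. Hence the symmetric matrix $(\chi(c_{kl}))$ has positive definite real part and is invertible. So $\det c$ is invertible in $Z$, and $c$ is invertible.

For all $\theta\in\R^d$ the functional $T\mapsto(T\sum\theta_l\eta_l,\sum\theta_k\zeta_k)$ is positive on $Z$ by Lemma~\ref{lcentre}(c). It is therefore given by a positive measure on $X$. By polarisation there is a positive semidefinite matrix of measures $(\lambda_{kl})$ with $\int\widehat T\,d\lambda_{kl}=\frac12((T\eta_l,\zeta_k)+(T\eta_k,\zeta_l))$. The matrix $(\widehat{c_{kl}})$ is positive definite at each point of $X$. Hence $\sum(c_{kl}\eta_l,\zeta_k)=\sum\int\widehat{c_{kl}}\,d\lambda_{kl}\ge0$.
\end{proof}

\section{The invariance criterion}\label{Scrit}

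In this section we prove Theorem~\ref{tmain}. We extend the coefficients by zero to $\R^d$. We write $\ga(u,v)$ for the defining integral whenever $u,v\colon\R^d\to H$ are Lipschitz and $v$ has compact support. Note that Lipschitz functions with compact support in $O$ restrict to elements of $V$.

Averaging over translations removes the roughness of the coefficients. For $\varphi\in C_c^\infty(\R^d)$ write $\varphi_x=\varphi(\cdot-x)$.

\begin{lemma}\label{laver}
Let $u,v$ be as above and let $\varphi\in C_c^\infty(\R^d)$ with $\supp v+\supp\varphi\subset O$. Then
\begin{multline*}
\int_{\R^d}\varphi(z)\,\ga(u(\cdot-z),v(\cdot-z))\,dz\\
=\int_{\supp v}\Big(\sum_{k,l}(c_{kl}(\varphi_x)\partial_lu,\partial_kv)+\sum_l(b_l(\varphi_x)\partial_lu,v)+(e(\varphi_x)u,v)\Big)\,dx .
\end{multline*}
\end{lemma}
\begin{proof}
By Fubini's theorem the left hand side is the form on $\R^d$ in which each coefficient $F$ is replaced by $x\mapsto\int F\varphi_x$. This function is smooth in the operator norm, and its $k$-th derivative is $-\int F\partial_k\varphi_x$. Now integrate by parts in the terms with $D_k$ and with $\frac12(C_{kl}-C_{lk})$. In the latter the second derivatives of $u$ cancel by antisymmetry. This proves the formula for smooth $u$, and the general case follows by mollifying $u$.
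\end{proof}

Suppose that $K$ is invariant. Let $(w,n)\colon\R^d\to\cN$ be Lipschitz and $0\le\psi\in C_c^\infty(O)$. Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $\supp\psi$. Then $(\chi w,\psi n)$ takes its values in $\cN$. So Lemma~\ref{louh}(a) gives
\begin{equation}\label{etest}
\ga(w,\psi n)\ge0 .
\end{equation}

\begin{prop}\label{pcentral}
Suppose $K$ is invariant. Then $c_{kl}(\varphi)\in Z$ for all $0\le\varphi\in C_c^\infty(O)$. Moreover, $C_{kl}(x)+C_{lk}(x)\in Z$ for almost every $x\in\Omega$.
\end{prop}
\begin{proof}
Let $\theta\in\R^d\setminus\{0\}$ and put $T=\sum\theta_k\theta_lc_{kl}(\varphi)$. By polarisation it suffices to prove that $T\in Z_+$. We may assume that $\int_\Omega\varphi>0$. Then $T$ is coercive, and after multiplying $\varphi$ by a constant we have $\|I-T\|<1$.

Let $(w,n)\colon[0,1]\to\cN$ be a Lipschitz curve. Extend it to an even $2$-periodic function and put $(w_j,n_j)(x)=(w,n)(j\,\theta\cdot x)$. Then \eqref{etest} gives
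\[
0\le j^{-2}\ga(w_j,\varphi n_j)=\sum_{k,l}\theta_k\theta_l\int_\Omega\varphi(x)\,\big(C_{kl}(x)w'(j\,\theta\cdot x),n'(j\,\theta\cdot x)\big)\,dx+O(j^{-1}).
\]
Approximate $w'$ and $n'$ in $L_2$ by step functions, and use that a rapidly oscillating bounded periodic function converges weakly$^*$ to its mean. In the limit $j\to\infty$ one obtains
\begin{equation}\label{ecurve}
\int_0^1(w',T^*n')\ge0 .
\end{equation}

We now choose the curve. Define $\Phi(y)=Py+T^*(y-Py)=y-(I-T^*)(y-Py)$. This is a perturbation of the identity by a strict contraction, so it is a bi-Lipschitz bijection of $H$. Let $p,q\in K$ and $\nu\in N(p)$. Then $\Phi(q)=q$ and $\Phi(p+\nu)=p+T^*\nu$. Put
\[
\xi=p+T^*\nu-q,\qquad y(s)=\Phi^{-1}(q+s\xi),\qquad w=Py,\qquad n=y-Py .
\]
Then $w(0)=q$, $w(1)=p$ and $w'+T^*n'=\xi$. So \eqref{ecurve} gives
\[
0\le(p-q,\xi)-\int_0^1|w'|^2\le(p-q,\xi)-|p-q|^2=(p-q,T^*\nu).
\]
Since $q\in K$ is arbitrary, $T^*\nu\in N(p)$. Hence $T\in Z_+$.

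Because $H$ is separable, almost every point is a Lebesgue point of the coefficients for the weak operator topology, see \cite{AES} Lemma~3.2. So the last assertion follows from Lemma~\ref{lcentre}(a).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
`(i)$\Rightarrow$(ii)'. Fix $0\le\varphi\in C_c^\infty(O)$ and a ball $U$ centred at $0$ with $U+\supp\varphi\subset O$. Let $(w,n)\colon\R^d\to\cN$ be Lipschitz and $0\le\psi\in C_c^\infty(U)$. Apply Lemma~\ref{laver} with $u=w$ and $v=\psi n$. The left hand side is non-negative by \eqref{etest}. On the right hand side the derivatives of $\psi$ occur only in the terms $(\partial_k\psi)\,(c_{kl}(\varphi_x)\partial_lw,n)$. These vanish almost everywhere by Proposition~\ref{pcentral} and Lemma~\ref{lcentre}(c). Since $\psi$ is arbitrary,
\begin{equation}\label{eae}
\sum_{k,l}(c_{kl}(\varphi_x)\partial_lw,\partial_kn)+\sum_l(b_l(\varphi_x)\partial_lw,n)+(e(\varphi_x)w,n)\ge0
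\end{equation}
for almost every $x\in U$.

Let $y\in\cD$ and $(\eta_k,\zeta_k)\in\cT_y$. Denote the left hand side of \eqref{emain} by $Q$. Put $y(x)=y+\sum x_k(\eta_k+\zeta_k)$ and choose $w(x)=P(y(x))$ and $n(x)=y(x)-w(x)$. For $s>0$ define
\[
g_s(x)=s^{-1}(w(sx)-p)-\sum_kx_k\eta_k .
\]
The $g_s$ are uniformly Lipschitz and converge pointwise to $0$ as $s\downarrow0$. Hence $g_s\to0$ strongly and $\partial_kg_s\to0$ weakly in $L_{2,\loc}$. At the point $sx$ one has $\partial_lw=\eta_l+\partial_lg_s(x)$ and $\partial_kn=\zeta_k-\partial_kg_s(x)$. Let $\psi\in C_c^\infty(\R^d)$ with $\int\psi^2=1$. Multiply \eqref{eae} at $sx$ by $\psi(x)^2$ and integrate. The coefficients are norm continuous in $x$, so
\[
0\le Q-\sum_{k,l}\int\big(c_{kl}(\varphi)\,\partial_l(\psi g_s),\partial_k(\psi g_s)\big)+o(1).
\]
The sum does not change if $c_{kl}(\varphi)$ is replaced by $\int C_{kl}\varphi$, because a constant antisymmetric part contributes nothing for functions with compact support. So the sum is non-negative by ellipticity. Therefore $Q\ge0$.

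`(ii)$\Rightarrow$(i)'. Let $V_1$ be the set of all $u\in V$ such that $Pu\in V$, $\|Pu\|_V\le\|u\|_V$ and $\ga(Pu,u-Pu)\ge0$. By Lemma~\ref{louh}(b) it suffices to show that $V_1=V$.

First, $V_1$ is closed. Let $u_j\in V_1$ with $u_j\to u$ in $V$. Then $Pu_j\to Pu$ strongly in $L_2$ and weakly in $V$. So $\ga(Pu_j,u_j)\to\ga(Pu,u)$. For large $\omega$ the quadratic form $\ga(v,v)+\omega\|v\|_2^2$ is non-negative and hence weakly lower semicontinuous. Therefore $\liminf\ga(Pu_j,Pu_j)\ge\ga(Pu,Pu)$, and $u\in V_1$.

Now let $u\in C_c^\infty(O,H)$. Choose $0\le\psi\in C_c^\infty(O)$ with $\psi=1$ on $\supp u$. If $h$ has a non-degenerate Gaussian distribution on $H$, then so has $u(x)+j^{-1}\psi(x)h$ whenever $\psi(x)>0$. By the theorems of Phelps and Fubini there is an $h\in H$ such that $u_j=u+j^{-1}\psi h$ satisfies $u_j(x)\in\cD$ for all $j\in\mathbb N$ and almost every $x$ with $\psi(x)>0$.

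Fix $j$ and put $w=Pu_j$ and $n=u_j-Pu_j$. These functions are Lipschitz with support in $\supp\psi$, and $\|w\|_V\le\|u_j\|_V$. Almost everywhere on $[\psi>0]$ one has $(\partial_kw,\partial_kn)\in\cT_{u_j(x)}$. Almost everywhere on $[\psi=0]$ the functions $w$ and $n$ and their derivatives vanish. Apply Lemma~\ref{laver} to $w$ and $n$, with $\varphi\ge0$ a mollifier of small support. The right hand side is non-negative by \eqref{emain}. The left hand side tends to $\ga(w,n)$ as the support shrinks, since translation is continuous in $H^1(\R^d,H)$. So $u_j\in V_1$. Hence $u\in V_1$, and $V_1=V$ by density.
\end{proof}

\begin{remark}\label{rpoint}
Suppose the distributions $c_{kl}$, $b_k$ and $e$ are bounded functions. This is the case if $C_{kl}=C_{lk}$ and $D_k=0$. Inequality \eqref{emain} is linear in the coefficients and is preserved under weak operator limits. By considering Lebesgue points one sees that $K$ is invariant if and only if \eqref{emain} holds with $c_{kl}(x)$, $b_k(x)$ and $e(x)$ for almost every $x$.
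\end{remark}

\begin{exam}
Let $K$ be the closed unit ball of $H$. Then $Z=\R I$. Only the points $y=(1+s)\omega$ with $s>0$ and $|\omega|=1$ give a non-trivial condition. For these $\nu=s\omega$, and $\cT_y$ consists of the pairs $(\eta,s\eta+t\omega)$ with $\eta\perp\omega$ and $t\in\R$. Minimising in \eqref{emain} gives the following. The semigroup is $L_\infty$-contractive if and only if for all $\varphi\ge0$ with $\int_\Omega\varphi>0$ the $c_{kl}=c_{kl}(\varphi)$ are scalar and
\[
(e(\varphi)\omega,\omega)\ge\tfrac14\sum_{k,l}(c^{-1})_{kl}\Big((b_k(\varphi)^*\omega,b_l(\varphi)^*\omega)-(b_k(\varphi)\omega,\omega)\,(b_l(\varphi)\omega,\omega)\Big)
\]
for all unit vectors $\omega$. This extends the maximum modulus criterion in \cite{KM1} to measurable coefficients, and the criterion in \cite{ABBO} to systems.
\end{exam}

\section{Cones}\label{Scone}

Throughout this section $K$ is a proper cone. Let $T\in\cL(H)$. Lemma~\ref{louh} with $V=\cH=H$ shows that $\exp(-tT)K\subset K$ for all $t>0$ if and only if $(Tp,\nu)\ge0$ for all $(p,\nu)\in\cN$. For matrices this is the theorem of Schneider and Vidyasagar \cite{SV}. By continuity it suffices to consider the pairs $(p,\nu)$ with $p+\nu\in\cD$. In particular
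\begin{equation}\label{eg}
\gog=\{T\in\cL(H):(Tp,\nu)=0\text{ for all }(p,\nu)\in\cN\}.
\end{equation}
So $\gog$ is a vector space, and $Z\gog\subset\gog$.

\begin{lemma}\label{lg}
Let $\Gamma\in\gog$ and $y\in\cD$.
\begin{tabel}
\item The pairs $(p,0)$ and $(\Gamma p,-\Gamma^*\nu)$ belong to $\cT_y$.
\item $(\Gamma\eta,\nu)+(\Gamma p,\zeta)=0$ for all $(\eta,\zeta)\in\cT_y$.
\item $\Gamma$ commutes with $Z$.
\end{tabel}
\end{lemma}
\begin{proof}
Both $s\mapsto(\exp(s)p,\nu)$ and $s\mapsto(\exp(s\Gamma)p,\exp(-s\Gamma^*)\nu)$ are curves in $\cN$. This proves~(a). For (b) differentiate the identity in \eqref{eg} along a curve in $\cN$.

Let $T\in Z_+$. The second curve shows that $\exp(s\Gamma)T\exp(-s\Gamma)\in Z_+$ for all $s\in\R$. Hence $R=\Gamma T-T\Gamma\in Z$. As $Z$ is commutative, $R$ commutes with $T$. So $R$ is quasinilpotent by the Kleinecke--Shirokov theorem \cite{Kle}. Since $\|\widehat R\|_\infty^j\le\|R^j\|$ for all $j$, it follows that $\widehat R=0$ and $R=0$.
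\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tcone}}]
If $\varphi\ge0$ and $\int_\Omega\varphi=0$, then all terms in \eqref{emain} vanish. So fix $\varphi\ge0$ with $\int_\Omega\varphi>0$. Then $\sum\theta_k\theta_lc_{kl}$ is coercive for all $\theta\ne0$.

Suppose that $K$ is invariant. Then $c_{kl}\in Z$ by Proposition~\ref{pcentral}. The choice $(\eta_k,\zeta_k)=(t_kp,0)$ in \eqref{emain} gives $\sum t_k(b_kp,\nu)+(ep,\nu)\ge0$ for all $t\in\R^d$. Hence $(b_kp,\nu)=0$ and $b_k\in\gog$.

So in both directions we may assume that $c_{kl}\in Z$ and $b_k\in\gog$. Define
\[
\Gamma_k=\tfrac12\sum_l(c^{-1})_{kl}b_l\in\gog .
\]
Then $\sum_lc_{kl}\Gamma_l=\frac12b_k$ and $\sum_{k,l}c_{kl}\Gamma_k\Gamma_l=W-e$ by Lemma~\ref{lg}(c). Let $y\in\cD$ and $(\eta_k,\zeta_k)\in\cT_y$. By Lemma~\ref{lg}(a) the pairs
\[
(\tilde\eta_k,\tilde\zeta_k)=(\eta_k-\Gamma_kp,\ \zeta_k+\Gamma_k^*\nu)
\]
belong to $\cT_y$. Expanding gives
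\[
\sum_{k,l}(c_{kl}\tilde\eta_l,\tilde\zeta_k)=\sum_{k,l}(c_{kl}\eta_l,\zeta_k)+\tfrac12\sum_k\Big((b_k\eta_k,\nu)-(b_kp,\zeta_k)\Big)-((W-e)p,\nu).
\]
By Lemma~\ref{lg}(b) the middle term equals $\sum_k(b_k\eta_k,\nu)$. Hence the left hand side of \eqref{emain} is
\[
\sum_{k,l}(c_{kl}\tilde\eta_l,\tilde\zeta_k)+(Wp,\nu).
\]
The first term is non-negative by Lemma~\ref{lproper}(b), and it vanishes for $(\eta_k,\zeta_k)=(\Gamma_kp,-\Gamma_k^*\nu)$. So \eqref{emain} holds for all choices if and only if $(Wp,\nu)\ge0$ for all $y\in\cD$. Now apply Theorem~\ref{tmain}.
\end{proof}

\section{Decoupling and regularity}\label{Sdec}

We need a converse of Lemma~\ref{lcentre}(c).

\begin{lemma}\label{lflux}
Let $T\in\cL(H)$. Suppose $(T\eta,\nu)=0$ for all $y\in\cD$ and $(\eta,\zeta)\in\cT_y$. Then $T\in Z$.
\end{lemma}
\begin{proof}
Consider the operator $-\partial^2+T\partial$ on $\R$. It satisfies \eqref{emain}, since $(\eta,\zeta)\ge0$. So its semigroup leaves $K$ invariant by Theorem~\ref{tmain}. The Fourier transform shows that this semigroup is convolution with
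\[
k_t(x)=(4\pi t)^{-1/2}\exp(-x^2/(4t))\,\exp(xT/2-tT^2/4),
\]
and that $\int k_t=I$. Let $p,q\in K$ and let $J$ be a bounded interval. Apply the semigroup to the function which equals $q$ on $-J$, equals $p$ on the rest of $[-R,R]$ and vanishes elsewhere. Evaluate at $0$ and let $R\to\infty$. This gives $p+(\int_Jk_t)(q-p)\in K$. So $\int_Jk_t\in Z_+$ by Lemma~\ref{lcentre}(b), and then $k_t(x)\in Z_+$ for all $x$. Letting $t\downarrow0$ one finds that $\exp(xT/2)\in Z_+$ for all $x\in\R$. Since $Z$ is norm closed, $T\in Z$.
\end{proof}

\begin{cor}
Let $K$ be proper and suppose $B_k=D_k=E=0$. Then $K$ is invariant if and only if $c_{kl}(\varphi)\in Z$ and $b_k(\varphi)\in Z$ for all $0\le\varphi\in C_c^\infty(O)$.
\end{cor}
\begin{proof}
Here $e=0$. If \eqref{emain} holds, multiply the pairs $(\eta_k,\zeta_k)$ by small numbers of either sign to see that $(b_k(\varphi)\eta,\nu)=0$. Then use Lemma~\ref{lflux} and Proposition~\ref{pcentral}. The converse follows from Lemmas~\ref{lcentre}(c) and~\ref{lproper}(b).
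\end{proof}

In the remainder of the paper $H=\R^m$ and $K$ is proper. Define
\[
\pi(T)=\sum_j(Tq_j,q_j)\,\Pi_j .
\]
This is a projection from $\cL(\R^m)$ onto $Z$, and $\ga_0$ has the coefficients $\pi(C_{kl})$. The idea of projecting the coefficients is taken from \cite{AES}, where Voigt's projection onto the multiplication operators is used. Let $\ga_j$ be the scalar form with coefficients $a^{(j)}_{kl}$. Then
\begin{equation}\label{escalar}
\ga_0(u,\psi\,\Pi_j^*\xi)=\ga_j((\Pi_ju,\xi),\psi)
\end{equation}
for all $\xi\in\R^m$ and all scalar functions $\psi$.

\begin{lemma}\label{lsuff}
Let $V$ be as in the introduction, or let $V=H^1(\Omega,\R^m)$. If $\ga=\ga_0$ on $V$, then $K$ is invariant.
\end{lemma}
\begin{proof}
By \eqref{escalar} the map $u\mapsto(\Pi_ju,\xi)$ intertwines the resolvents, and hence the semigroups, of $\ga$ and $\ga_j$. Let $\lambda\ge0$. If $f$ belongs to the scalar form domain, then so does $f\wedge\lambda$, and $\ga_j(f\wedge\lambda,f-f\wedge\lambda)=0$. So the scalar semigroup preserves the inequality $f\le\lambda$ by Lemma~\ref{louh}(b). The closed convex set $\Pi_jK$ is a countable intersection of half-spaces containing $0$. Hence $\Pi_jS_tu$ takes its values in $\Pi_jK$ if $u$ is $K$-valued. Finally, $K=\sum\Pi_jK$.
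\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tdec}}]
In view of Lemma~\ref{lsuff} we may suppose that $K$ is invariant. In this proof $\lesssim$ denotes an inequality up to a constant which depends only on $d$, $K$ and the coefficients.

Put $R_{kl}=C_{kl}-\pi(C_{kl})$. Then $R_{kl}=-R_{lk}$ almost everywhere by Proposition~\ref{pcentral}. Define the distributions
\[
\beta_l(\varphi)=\sum_k\int_\Omega R_{kl}\,\partial_k\varphi=(1-\pi)\Big(b_l(\varphi)-\int_\Omega(B_l-D_l)\varphi\Big).
\]
By Lemmas~\ref{lcentre}(c) and \ref{lflux} the space $Z$ is the common kernel of the functionals $T\mapsto(T\eta,\nu)$. Since $\cL(\R^m)$ is finite dimensional, there are finitely many $y^i\in\cD$ and $(\eta^i,\zeta^i)\in\cT_{y^i}$ such that
\[
\|T-\pi(T)\|\lesssim\max_i|(T\eta^i,\nu^i)|
\]
for all $T$. Here $p^i=Py^i$ and $\nu^i=y^i-p^i$. Let $\varphi\ge0$. Inequality \eqref{emain} gives
\[
t^2(c_{ll}(\varphi)\eta^i,\zeta^i)+t\,(b_l(\varphi)\eta^i,\nu^i)+(e(\varphi)p^i,\nu^i)\ge0
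\]
for all $t\in\R$. Considering the discriminant one obtains
\begin{equation}\label{edisc}
\|(1-\pi)b_l(\varphi)\|^2\lesssim\|\varphi\|_1\,\sigma(\varphi),\qquad\text{where }\sigma(\varphi)=\sum_i(e(\varphi)p^i,\nu^i)\ge0 .
\end{equation}
If there are no lower-order terms, then $\sigma=0$ and $\beta_l=0$.

In general $\sigma(\varphi)=\int(f_0\varphi+\sum f_k\partial_k\varphi)$ with bounded functions $f_0,\ldots,f_d$. Let $\rho\ge0$ be a mollifier with small support. Then \eqref{edisc} gives $\|\beta_l(\rho_x)\|^2\lesssim1+\sigma(\rho_x)$. Multiply by $|v(x)|^2$, where $v\in C_c^\infty(O,\R^m)$, and integrate by parts. Letting the support of $\rho$ shrink, one finds that $\beta_l\in L_{2,\loc}(O)$ and
\begin{equation}\label{ebeta}
\int\|\beta_l\|^2\,|v|^2\lesssim\int\big(|v|^2+|v|\,|\nabla v|\big).
\end{equation}
By antisymmetry, $\sum\int_\Omega(R_{kl}\partial_lu,\partial_kv)=\sum\int_O(\beta_l\partial_lu,v)$ for all $u,v\in C_c^\infty(O,\R^m)$. This proves (a) and the first part of (b).

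For the H\"older continuity we use Campanato's perturbation method. We may assume that $d\ge2$. Let $U_s$ denote concentric balls of radius $s\le1$ with closure in $\Omega$. It follows from \eqref{ebeta} and Poincar\'e's inequality that
\[
|\ga(u,v)-\ga_0(u,v)|\lesssim\big(s^{1/2}\|\nabla u\|_{L_2(U_s)}+\|u\|_{L_2(U_s)}\big)\|\nabla v\|_2
\]
for all $v\in H^1_0(U_s,\R^m)$. Put
\[
F(s)=\|\nabla u\|_{L_2(U_s)}^2+s^{-1}\|u\|_{L_2(U_s)}^2 .
\]
Let $h\in u+H^1_0(U_s,\R^m)$ solve the Dirichlet problem for $\ga_0$ in $U_s$. By \eqref{escalar} this is a family of scalar problems. The scalar energy estimate gives
\[
\|\nabla(u-h)\|_{L_2(U_s)}^2\lesssim sF(s)+s^{d+2}\|f\|_\infty^2 .
\]
By the theorem of De Giorgi and Nash (\cite{GT} Theorem~8.22) and the inequalities of Caccioppoli and Poincar\'e, there is an $\alpha\in(0,\frac12]$ such that
\[
\|\nabla h\|_{L_2(U_{\tau s})}^2\lesssim\tau^{d-2+2\alpha}\|\nabla h\|_{L_2(U_s)}^2
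\]
for all $\tau\in(0,1)$. Poincar\'e's inequality also gives $\|u\|_{L_2(U_{\tau s})}^2\lesssim\tau^d\|u\|_{L_2(U_s)}^2+s^2\|\nabla u\|_{L_2(U_s)}^2$. Together,
\[
F(\tau s)\lesssim(\tau^{d-2+2\alpha}+\tau^{-1}s)\,F(s)+s^{d+2}\|f\|_\infty^2 .
\]
Fix $\tau$ small and then restrict to small $s$, so that the total factor in front of $F(s)$ is at most $\frac12\tau^{d-2+\alpha}$. Iteration shows that $F(s)=O(s^{d-2+\alpha})$, locally uniformly in the centre of the balls. By Morrey's lemma (\cite{GT} Theorem~7.19) the function $u$ is locally H\"older continuous of order $\alpha/2$.
\end{proof}

\section{Operators which fix the constants}\label{Sconst}

In this section $H=\R^m$, the set $K$ is proper and there are no lower-order terms. Then constant functions are solutions. The next lemma is a version of the criterion of Kresin and Maz'ya for normalised integral transforms, \cite{KM3} Proposition~1.

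\begin{lemma}\label{lconst}
Let $U$ be an open set of finite measure and let $\mathcal X=L_2(U)$ or $\mathcal X=H^1(U)$. Let $G\colon\mathcal X^m\to L_2(U,\R^m)$ be a bounded operator which fixes the constants and preserves the $K$-valued functions. Then for each $f\in\mathcal X$ there is a function $z_f\colon U\to Z$ such that $G(fq)=z_f\,q$ for all $q\in\R^m$.
\end{lemma}
\begin{proof}
The formula defines a matrix function $z_f$, which depends linearly and continuously on $f$. So we may assume that $0\le f\le1$. If $p,q\in K$, then $p+z_f\,(q-p)=G(p+f\,(q-p))$ is $K$-valued. By separability the exceptional null set can be chosen independent of $p$ and $q$. Now apply Lemma~\ref{lcentre}(b).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{ttimes}}]
Let $M$ be a matrix which commutes with $Z$, and let $J$ be the set of all $t>0$ with $S_tM=MS_t$. Then $t_1,t_2\in J$ by Lemma~\ref{lconst}. The set $J$ is closed in $(0,\infty)$ and closed under addition. If $s,t\in J$ and $s<t$, then $(S_{t-s}M-MS_{t-s})S_s=0$. The adjoint semigroup is holomorphic, so $S_s^*$ is injective and $S_s$ has dense range. Hence $t-s\in J$. So $J$ contains the positive elements of the dense group $t_1\mathbb Z+t_2\mathbb Z$, and $J=(0,\infty)$.

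Therefore $M$ commutes with $A$. Since $D(A)$ is dense in $V$, it follows that $\ga(Mu,v)=\ga(u,M^*v)$ for all $u,v\in V$. For $\varphi,\psi\in H^1(\Omega)$ put
\[
T_{\varphi,\psi}=\sum_{k,l}\int_\Omega(\partial_l\varphi)(\partial_k\psi)\,C_{kl},
\]
so that $\ga(\varphi q,\psi q')=(T_{\varphi,\psi}q,q')$. We have shown that $T_{\varphi,\psi}$ commutes with every matrix which commutes with the $\Pi_j$. So $T_{\varphi,\psi}\in Z$, that is $T_{\varphi,\psi}=\pi(T_{\varphi,\psi})$. This means that $\ga=\ga_0$. Now Lemma~\ref{lsuff} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tstat}}]
All balls in this proof have their closure in $\Omega$. We call $h\in H^1(U)$ {\bf $j$-harmonic} if $\ga_j(h,\psi)=0$ for all $\psi\in H^1_0(U)$.

`(ii)$\Rightarrow$(i)'. Let $g\in H^1(U,\R^m)$ be $K$-valued and let $u\in g+H^1_0(U,\R^m)$ solve the Dirichlet problem for $\ga_0$. By \eqref{escalar} and the scalar weak maximum principle, $\Pi_ju$ takes its values in $\Pi_jK$. So $u$ is $K$-valued. If $v\in C_c^\infty(U,\R^m)$, then $M^*v\in H^1_0(U,\R^m)$, and $\ga(u,v)=\ga_0(u,M^*v)=0$ by density. Hence $u$ is also the solution for $\ga$.

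`(i)$\Rightarrow$(ii)'. Fix $j$ and a ball $U$. Apply Lemma~\ref{lconst} to the solution operator $G\colon g\mapsto u$. Let $h\in H^1(U)$ be $j$-harmonic. Then there is a scalar function $\tilde h\in h+H^1_0(U)$ such that $G(hq)=\tilde hq$ for all $q\in\Pi_jH$. Since $\ga_j(\tilde h,\psi)=\ga(\tilde hq_j,\psi q_j)=0$ for all $\psi\in H^1_0(U)$, it follows that $\tilde h=h$.

Fix $q\in\Pi_jH$ and $q'\in\R^m$, and put $\gb(\varphi,\psi)=\ga(\varphi q,\psi q')$. By the above, $\gb(h,\psi)=0$ if $h$ is $j$-harmonic and $\psi\in H^1_0(U)$. By the Lax--Milgram lemma there is for each $\psi\in H^1_0(U)$ a unique $T_U\psi\in H^1_0(U)$ such that
\begin{equation}\label{eT}
\ga_j(\varphi,T_U\psi)=\gb(\varphi,\psi)
\end{equation}
for all $\varphi\in H^1_0(U)$. Moreover, $\|\nabla T_U\psi\|_2\le\Lambda\|\nabla\psi\|_2$ with $\Lambda$ independent of $U$. Both sides of \eqref{eT} vanish if $\varphi$ is $j$-harmonic. So \eqref{eT} holds for all $\varphi\in H^1(U)$.

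Consequently $T=T_U$ is local. Indeed, let $U'\subset U$ be a ball of radius $\varepsilon$ and $\psi\in H^1_0(U')$. Then the extension by zero of $T_{U'}\psi$ satisfies \eqref{eT} on $U$, so it equals $T\psi$. In particular $T\psi$ vanishes outside $U'$, and $\|T\psi\|_2\le2\Lambda\varepsilon\|\nabla\psi\|_2$ by Poincar\'e's inequality.

We show, in the spirit of Peetre's theorem on local operators, that $T$ is a multiplication operator. Let $\chi,\psi\in C_c^\infty(U)$. For small $\varepsilon$ choose balls $U_i\subset U$ with centres $x_i$, radius $\varepsilon$ and b.\ overlap, and a subordinate smooth partition of unity $(\chi_i)$ on $\supp\chi$ with $|\nabla\chi_i|=O(\varepsilon^{-1})$. Here b.\ overlap means that the overlap is bounded independently of $\varepsilon$. Then
\[
T(\psi\chi)-\psi\,T\chi=\sum_i\Big(T\big((\psi-\psi(x_i))\chi\chi_i\big)-(\psi-\psi(x_i))\,T(\chi\chi_i)\Big).
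\]
The $i$-th summand vanishes outside $U_i$ and its $L_2$-norm is $O(\varepsilon|U_i|^{1/2})$. So the $L_2$-norm of the sum is $O(\varepsilon)$. Hence $T(\psi\chi)=\psi\,T\chi$, and by symmetry this also equals $\chi\,T\psi$. Choosing $\chi=1$ on larger and larger compact sets, one obtains an $f\in H^1_\loc(U)$ with $T\psi=f\psi$ for all $\psi\in C_c^\infty(U)$.

By locality the functions $f$ belonging to different balls agree on their intersections. So they define a function $f_{q,q'}\in H^1_\loc(\Omega)$, which is bilinear in $(q,q')$. A partition of unity gives
\[
\ga(\varphi q,\psi q')=\ga_j(\varphi,f_{q,q'}\psi)
\]
for all $\varphi,\psi\in C_c^\infty(\Omega)$. The choice $\psi=1$ near $\supp\varphi$ yields $\ga_j(\varphi,f_{q,q'})=0$. Thus $f_{q,q'}$ solves the adjoint scalar equation, and it is continuous by the theorem of De Giorgi and Nash. Define $M$ by $(M(x)q,q')=f_{q,q'}(x)$ for all $j$, $q\in\Pi_jH$ and $q'\in\R^m$. Then
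\[
\ga_0(\varphi q,\psi M^*q')=\ga_j(\varphi,f_{q,q'}\psi)=\ga(\varphi q,\psi q'),
\]
and (ii) follows by linearity.
\end{proof}

\end{document}
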